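# Smooth Subschemes in an Even Linkage Class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L$ be an even linkage class of subschemes of pure codimension two in $\mathbb P^n$, in characteristic zero. We determine exactly which of its constant cohomology deformation classes contain a smooth subscheme. More generally, we compute the dimension of the singular locus of the general member of each deformation class. The answer is expressed by linear inequalities whose constants are finitely many invariants of $\mathcal L$. No hypothesis on $\mathcal L$ is needed.

## Introduction

Gruson and Peskine [4] found the numerical characters of the smooth arithmetically Cohen-Macaulay (ACM) curves in $\mathbb P^3$; see also Sauer [10]. Chang [2], [3] treated arithmetically Buchsbaum subschemes by means of her filtered Bertini theorem. For an arbitrary even linkage class, Nollet [8] gave necessary conditions for a deformation class to contain an integral subscheme, and proved that they suffice for the classes which dominate an integral member. He also showed that they do not suffice for smoothness, and left open what should replace them. The closest earlier work on this question is that of Martin-Deschamps and Perrin [6], who give conditions of Bertini type for curves in $\mathbb P^3$. Here we give necessary and sufficient conditions for every even linkage class in every $\mathbb P^n$.

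In the first section we record a deformation class by a function $u:\mathbb Z\to\mathbb Z$, called its profile. The general member of the class is the degeneracy locus of a general morphism $\varphi:\mathcal P\to\mathcal N\oplus\mathcal Q$. Here $\mathcal N$ depends only on $\mathcal L$, while $\mathcal P$ and $\mathcal Q$ are sums of line bundles determined by $u$.

The sheaf of such morphisms need be neither ample nor globally generated, so singular points predicted by a dimension count need not exist. Section two deals with this difficulty. We show that the prediction can fail only because of a condition on $\varphi$ modulo the irrelevant ideal (proposition 2.3).

In section three we attach certain irreducible varieties $W$ to $\mathcal N$. Each of them gives a system of linear inequalities in the values of $u$, together with an integer $e_W(u)$. We call $W$ active if the inequalities hold. In section four we prove that an active $W$ forces a singular locus of dimension $e_W(u)$.

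Section five contains the main result (theorem 5.2). The singular locus of the general member with profile $u$ has dimension
$$\max\ \{\dim B(u),\ e_W(u): W\text{ active}\},$$
where $B(u)$ is an explicit set of points at which every member is singular. This locates all the smooth members and all the reduced members of $\mathcal L$. We close with two families of examples. The first extends the criterion of Gruson and Peskine in closed form. The second lists the smooth connected curves in the class of a double line, which is the class of [8, example 5.15].

The theorem holds for $n\ge 6$ as well. It treats one linkage class at a time, however, and does not decide whether some non-ACM class has a smooth member in that range.

## 1. Resolutions and Profiles

We work over an algebraically closed field $k$ of characteristic zero, with $n\geq 3$ and $S=k[x_0,\dots,x_n]$. The empty set has dimension $-1$. The symbol $[C]$ equals $1$ if the condition $C$ holds and $0$ otherwise. For a function $f$ on $\mathbb Z$ we write $\Delta f(l)=f(l)-f(l-1)$ and $f^\#(l)=\sum_{i\le l}f(i)$. A sheaf is *dissocié* if it is a direct sum of line bundles.

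We use Rao's correspondence [9] in the form proved by Nollet [7]; see [8, 1.5, 1.10, 1.11].

**Theorem 1.1.** *For each even linkage class $\mathcal L$ of subschemes of pure codimension two there is a reflexive sheaf $\mathcal N$, unique up to twist, with the following properties. It has no invertible direct summand, and $\mathcal Ext^1(\mathcal N,\mathcal O)=0$. A nonempty subscheme $X$ of codimension at least two belongs to $\mathcal L$ if and only if there is an exact sequence*
$$0\to\mathcal P\to\mathcal N\oplus\mathcal Q\to\mathcal I_X(h)\to0\tag{1}$$
*with $\mathcal P,\mathcal Q$ dissocié and $h\in\mathbb Z$. The ACM class corresponds to $\mathcal N=0$.*

We fix $\mathcal L$ and $\mathcal N$. Let $r$ be the rank of $\mathcal N$, and let $U$ be the open set on which it is locally free.

**Definition 1.2.** A *profile* is a function $u:\mathbb Z\to\mathbb Z$ such that $u(l)=0$ for $l\ll0$, $u(l)=r-1$ for $l\gg0$, and $\Delta u(l)>0$ for some $l$. We say that $X$ *has profile* $u$ if it has a resolution (1) with $\mathcal P=\bigoplus\mathcal O(-l)^{p(l)}$, $\mathcal Q=\bigoplus\mathcal O(-l)^{q(l)}$ and $u=p^\#-q^\#$.

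**Remark 1.3.** The profile determines $h=c_1(\mathcal N)+\sum l\,\Delta u(l)$ and the Hilbert function of $X$. In the ACM class it is defined up to translation.

In any other class it carries the same information as the height and the invariant $\eta_X$ of [8]. Indeed, if $u_0$ is the profile of a minimal element, taking global sections in (1) gives
$$\eta_X(l+h)=u_0(l)-u(l).$$
Thus the members with a given profile form one constant cohomology deformation class [8, corollary 3.10].

**Notation 1.4.** Given a profile $u$, put $p=\max(\Delta u,0)$ and $q=\max(-\Delta u,0)$. From now on $\mathcal P$ and $\mathcal Q$ denote the corresponding dissocié sheaves, which have no summand in common. Set
$$\mathcal F=\mathcal N\oplus\mathcal Q,\qquad H=\operatorname{Hom}(\mathcal P,\mathcal F).$$

For $\varphi\in H$, let $D(\varphi)\subset U$ be the scheme defined by the maximal minors of $\varphi$. Let $\Sigma(\varphi)$ be the union of $\mathbb P^n- U$ with the set of points of $D(\varphi)$ at which its tangent space has dimension at least $n-1$.

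The pairs $(\varphi,x)$ with $x\in\Sigma(\varphi)$ form a closed subset of $H\times\mathbb P^n$, so $\dim\Sigma(\varphi)$ is upper semicontinuous. We write $\operatorname{sing}(u)$ for its general value.

**Proposition 1.5.** *A profile $u$ belongs to some member of $\mathcal L$ if and only if $\operatorname{sing}(u)\le n-2$. In that case the general $\varphi\in H$ defines such a member, with singular locus $\Sigma(\varphi)$. Every member $X$ with profile $u$ satisfies $\dim\operatorname{Sing}X\ge\operatorname{sing}(u)$.*

*Proof.* Consider any resolution (1), with first map $\psi$, and define $D(\psi)$ and $\Sigma(\psi)$ as above. The Hilbert-Burch theorem gives $X\cap U=D(\psi)$. If $\mathcal I_{X,x}$ has projective dimension at most one, then so does $\mathcal N_x$, and the vanishing of $\mathcal Ext^1(\mathcal N,\mathcal O)$ makes $\mathcal N_x$ free. Every point outside $U$ is therefore a singular point of $X$, and $\operatorname{Sing}X=\Sigma(\psi)$.

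If $X$ has profile $u$, then $\psi$ maps $\mathcal P\oplus\mathcal D$ to $\mathcal F\oplus\mathcal D$ for some dissocié $\mathcal D$. The general map between these sheaves has invertible component $\mathcal D\to\mathcal D$, so it is equivalent to $\varphi\oplus\mathrm{id}$ for some $\varphi\in H$. Semicontinuity gives
$$\operatorname{sing}(u)\le\dim\operatorname{Sing}X\le n-2.$$

Conversely, suppose $\dim\Sigma(\varphi)\le n-2$. Then $\dim D(\varphi)\le n-2$, so $\varphi$ is injective and its cokernel is invertible in codimension one. Since $\mathcal F$ is reflexive, the cokernel has positive depth at all points of codimension at least two. It is thus torsion free, and has the form $\mathcal I_X(h)$.

If $X$ were empty, the sequence would split. The Krull-Schmidt theorem would then give $\mathcal P\ne0$ a summand in common with $\mathcal Q$. Hence $X$ is nonempty and $X\in\mathcal L$. ∎

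We write $\mathcal G|_x$ for the fibre of a sheaf $\mathcal G$ at $x\in U$, and identify the fibres of its twists by trivializing $\mathcal O(1)$ near $x$. A section $w$ which vanishes at $x$ has a derivative $d_xw:T_x\mathbb P^n\to\mathcal G|_x$.

**Definition 1.6.** Nonzero elements $v\in\mathcal P|_x$ and $\xi\in(\mathcal F|_x)^*$ form a *critical pair* for $\varphi$ at $x$ if
$$\varphi(x)v=0,\qquad \xi\circ\varphi(x)=0,\qquad \xi\circ d_x(\varphi\tilde v)=0,$$
where $\tilde v$ is a local section of $\mathcal P$ with value $v$. The second equation makes the third independent of $\tilde v$.

**Lemma 1.7.** *Let $x\in U$. If $\dim\ker\varphi(x)\ge2$, then $x\in\Sigma(\varphi)$. If $\dim\ker\varphi(x)=1$, then $x\in\Sigma(\varphi)$ if and only if there is a critical pair at $x$.*

*Proof.* In the first case every maximal minor vanishes to order two.

In the second case take a local basis $e_1,\dots,e_t,\tilde v$ of $\mathcal P$ with $\tilde v(x)$ in the kernel. Complete $\varphi e_1,\dots,\varphi e_t$ to a local basis of $\mathcal F$ by two further sections. Then $D(\varphi)$ is defined by the last two coordinates of $\varphi\tilde v$. A linear relation between their differentials is precisely a covector $\xi$ as in definition 1.6. ∎

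## 2. Dominant Families of Morphisms

In this section we collect the tools which decide whether a given kind of singular point occurs for the general $\varphi$.

**Notation 2.1.** For a sheaf $\mathcal G$, put $G_l=H^0(\mathcal G(l))$ and $\overline G_l=G_l/S_1G_{l-1}$. For $x\in U$, let $G_l(x)\subset\mathcal G|_x$ be the space of values of $G_l$. These spaces increase with $l$, and
$$\dim P_l(x)=p^\#(l),\qquad \dim F_l(x)=\dim N_l(x)+q^\#(l).$$

A vector $v\in\mathcal P|_x$ has *order* $a$ if it lies in $P_a(x)$ but not in $P_{a-1}(x)$. A covector $\xi\in(\mathcal F|_x)^*$ has *order* $b$ if it kills $F_{b-1}(x)$ but not $F_b(x)$.

Let $S_1(-x)$ be the space of linear forms vanishing at $x$, and put $H'=\operatorname{Hom}(\mathcal P,\mathcal F(-1))$. Since $p(l)q(l)=0$ for all $l$, we have
$$\overline H:=H/S_1H'=\bigoplus_l\operatorname{Hom}(\overline P_l,\overline N_l),\qquad \dim\overline P_l=p(l).$$

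The first lemma is the usual argument for Bertini's theorem.

**Lemma 2.2.** *For general $\varphi\in H$, every critical pair $(v,\xi)$ satisfies $\operatorname{ord}v<\operatorname{ord}\xi$.*

*Proof.* We may work on an open set where $\mathcal P$ and $\mathcal F$ are trivial. The quadruples $(\varphi,x,v,\xi)$ violating the assertion form a constructible set. Suppose an irreducible locally closed subset $C$ of it dominates $H$.

The function $\xi\varphi(x)v$ vanishes on $C$, and so do its partial derivatives in $x$, $v$ and $\xi$. At a general point of $C$ the tangent space surjects onto $H$. Hence $\xi\psi(x)v=0$ for all $\psi\in H$. If $v$ has order $a$, the vectors $\psi(x)v$ fill $F_a(x)$. Thus $\operatorname{ord}\xi>a$, a contradiction. ∎

**Proposition 2.3.** *Let $\Gamma\subset H\times U$ be irreducible and constructible. Assume that $(\varphi+\psi,x)\in\Gamma$ whenever $(\varphi,x)\in\Gamma$ and $\psi\in S_1(-x)H'$. Then $\Gamma$ dominates $H$ if and only if it dominates $\overline H$ and $\dim\Gamma\ge\dim H$.*

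*Proof.* The conditions are clearly necessary. Assume them, let $E$ be the closure of the image of $\Gamma$ in $H$, and suppose $E\ne H$.

The fibre of $\Gamma$ over a general $\varphi\in E$ has positive dimension, so it contains two distinct points $x,y$. Both $\varphi+S_1(-x)H'$ and $\varphi+S_1(-y)H'$ lie in $E$. Since $S_1(-x)+S_1(-y)=S_1$, the tangent space $T_\varphi E$ contains $S_1H'$. By generic smoothness it also surjects onto $H/S_1H'$. Therefore $T_\varphi E=H$ at a general point of $E$, which is absurd. ∎

Dominance over $\overline H$ will be decided by the following case of the positivity criterion for multidegrees [1].

**Lemma 2.4.** *Let $Y$ be an irreducible closed subvariety of a product of two projective spaces, with projections $Y_1,Y_2$. Then $i$ general hyperplanes from the first factor and $j$ from the second have a common point on $Y$ if and only if*
$$i\le\dim Y_1,\qquad j\le\dim Y_2,\qquad i+j\le\dim Y.$$

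*Proof.* Necessity is a dimension count.

At a general $y\in Y$, the covectors pulled back from the two factors form subspaces of dimensions $\dim Y_1$ and $\dim Y_2$, which together span $T_y^*Y$. The inequalities allow us to choose $i$ covectors from the first and $j$ from the second which are jointly independent. These come from hyperplanes through $y$ meeting transversally on $Y$. The intersection persists when the hyperplanes move. ∎

## 3. Invariants of an Even Linkage Class

The varieties defined here depend only on $\mathcal N$. Put $\nu_l=\dim\overline N_l$, the number of minimal generators of $H^0_*(\mathcal N)$ in degree $l$.

**Definition 3.1.** For $a<b$, let $Z^1_{a,b}$ be the set of triples $(x,w,\xi)$, with $x\in U$, $w\in N_a$ and $\xi\in(\mathcal N|_x)^*$, such that
$$w(x)=0,\qquad \xi(N_{b-1}(x))=0,\qquad \xi\circ d_xw=0.$$
For $a\le b$, let
$$Z^2_{a,b}=\{(x,w_1,w_2)\in U\times N_a\times N_b:\ w_1(x)=w_2(x)=0\}.$$
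Zero sections and zero covectors are allowed. Both sets are closed in vector bundles over $U$. Their irreducible components are the *components of the first* and *second kind*, respectively, *of type $(a,b)$*.

**Lemma 3.2.** *A component $W$ is stable under separate scaling of its last two entries. It is also stable under adding an element of $S_1(-x)N_{l-1}$ to an entry which lies in $N_l$. If $W$ is of the second kind, it contains the whole fibre of $Z^2_{a,b}\to U$ through its general point.*

*Proof.* An element of $S_1(-x)N_{l-1}$ vanishes at $x$, and its derivative has image in $N_{l-1}(x)$. So the operations preserve $Z^1_{a,b}$ and $Z^2_{a,b}$. The result of applying all of them to $W$ is the image of a vector bundle over $W$. It is irreducible and contains $W$, hence equals $W$.

For the last statement, the fibre is a vector space, and the general point of $W$ lies on no other component. ∎

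**Definition 3.3.** We attach the following integers to a component $W$ of type $(a,b)$.

1. $z$ is the dimension of the image of $W$ in $U$.
2. $\rho(l)$ is the general value of $\dim N_l(x)$ on $W$, which is also its largest value.
3. For the first kind, $\kappa\geq 0$ is the codimension of the general fibre of $W$ over its image, inside the vector space of pairs $(w,\xi)$ satisfying the first two equations of definition 3.1. Thus
$$\dim W=z+(\dim N_a-\rho(a))+(r-\rho(b-1))-\kappa.\tag{2}$$
Further, $c$ is the least $l\ge b-1$ such that $\operatorname{im}d_xw\subset N_l(x)$ at the general point of $W$.
4. For the first kind, $\xi$ induces a functional $\bar\xi$ on $\overline N_b$, defined up to scale. Let $\overline W\subset\overline N_a\times\overline N_b^{\,*}$ be the closure of the set of pairs $(\bar w,\bar\xi)$. For the second kind, let $\overline W\subset\overline N_a\times\overline N_b$ be the closure of the set of pairs $(\bar w_1,\bar w_2)$. In both cases $\overline W$ is irreducible. Let $\delta$ be its dimension, and let $\delta_1,\delta_2$ be the dimensions of its two projections.
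5. For the second kind with $a=b$, $\tau$ is the least $t$ such that a general linear map $A:k^t\to\overline N_a$ admits independent vectors $v_1,v_2$ with $(Av_1,Av_2)\in\overline W$. We have $2\le\tau\le\nu_a+2$, and every $t\ge\tau$ has the same property.

**Definition 3.4.** Let $u$ be a profile and $W$ a component of type $(a,b)$. Put $\sigma=\rho-u$.

If $W$ is of the first kind, consider the conditions
$$\sigma(l)\ge-[a\le l<b]\quad\text{for all }l,\tag{R}$$
$$\Delta u(a)>\nu_a-\delta_1,\qquad\Delta u(b)<\delta_2,\qquad\Delta u(a)-\Delta u(b)\ge\nu_a-\delta+2.\tag{G}$$
Let $\varepsilon=1$ if equality holds in (R) for some $l\ge c$, and $\varepsilon=0$ otherwise. Set
$$e_W(u)=z-\kappa-1-\varepsilon-\sigma(a)-\sigma(b-1).$$

If $W$ is of the second kind, the conditions are
$$\sigma(l)\ge-[l\ge a]\quad\text{for all }l,\tag{R}$$
$$\Delta u(a)>\nu_a-\delta_1,\qquad\Delta u(b)>\nu_b-\delta_2,\qquad\Delta u(a)+\Delta u(b)\ge\nu_a+\nu_b-\delta+2,\tag{G}$$
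except that (G) is replaced by $\Delta u(a)\ge\tau$ when $a=b$. Set
$$e_W(u)=z-3-[a=b]-\sigma(a)-\sigma(b).$$

In either case $W$ is *active* for $u$ if (R) and (G) hold and $e_W(u)\ge0$.

**Remark 3.5.** Only finitely many varieties need to be examined. Suppose the minimal generators of $H^0_*(\mathcal N)$ have degrees in $[\alpha,\beta]$.

For an index below $\alpha$, the corresponding section is zero, or the corresponding covector is unrestricted. For an index above $\beta$, the section ranges over a vector bundle on $U$, or the covector is zero. Moving an index within either range therefore leaves $z,\rho,\kappa,\delta,\delta_1,\delta_2,\tau$ unchanged, and $c=b-1$ in all these cases. So one finite table of integers gives the constants of definition 3.4 for all profiles.

## 4. The Singular Points Attached to a Component

Fix a profile $u$. We write sections and covectors of $\mathcal F=\mathcal N\oplus\mathcal Q$ as $w=(w',w'')$ and $\xi=(\xi',\xi'')$. The *columns* of $\varphi$ are the images of a homogeneous basis of $H^0_*(\mathcal P)$. Put $\pi_l=\dim P_l-p^\#(l)$, the dimension of the space of sections in $P_l$ vanishing at a given point.

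**Definition 4.1.** For $W$ of the first kind, let $T$ be the set of quadruples $(x,\tilde v,w,\xi)$ such that:

- $\tilde v\in P_a$ has nonzero class $\bar v\in\overline P_a$;
- $w\in F_a$ vanishes at $x$;
- $\xi\in(\mathcal F|_x)^*$ has order $b$;
- $(x,w',\xi')\in W$.

Let $J\subset H\times T$ be defined by $\varphi\tilde v=w$ and $\xi\circ\varphi(x)=0$.

For $W$ of the second kind, let $T$ be the set of tuples $(x,\tilde v_1,\tilde v_2,w_1,w_2)$ such that:

- $\tilde v_1\in P_a$ and $\tilde v_2\in P_b$ have independent classes in $\bigoplus\overline P_l$;
- $w_1\in F_a$ and $w_2\in F_b$ vanish at $x$;
- $(x,w_1',w_2')\in W$.

Let $J\subset H\times T$ be defined by $\varphi\tilde v_1=w_1$ and $\varphi\tilde v_2=w_2$.

In both cases $\Gamma_W$ denotes the image of $J$ in $H\times U$.

**Lemma 4.2.** *If $\Gamma_W$ is nonempty, then $J$ is irreducible and $\Gamma_W$ satisfies the hypothesis of proposition 2.3. Every $(\varphi,x)\in\Gamma_W$ has $x\in\Sigma(\varphi)$.*

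*Proof.* The set $T$ is open in a vector bundle over $W$. Given a point of $T$, choose a homogeneous basis of $H^0_*(\mathcal P)$ containing $\tilde v$, or containing $\tilde v_1$ and $\tilde v_2$. The equations of $J$ prescribe the corresponding columns. For the first kind they also impose one nontrivial linear condition on each column of degree at least $b$. They impose nothing else. Hence $J\to T$ is an affine bundle, and $J$ is irreducible.

Adding an element of $S_1(-x)H'$ to $\varphi$ leaves $\varphi(x)$ unchanged, and alters the prescribed columns as in lemma 3.2. This gives the required invariance.

The last assertion follows from lemma 1.7. For the first kind, note that $d_xw''$ has image in $Q_a(x)$, which $\xi''$ kills because $a<b$. ∎

**Proposition 4.3.** *$\Gamma_W$ dominates $\overline H$ if and only if* (G) *holds.*

*Proof.* If $p(a)=0$, then $T$ is empty and (G) fails. So assume $\Delta u(a)=p(a)>0$.

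Let $W$ be of the first kind. For $l>b$, the hyperplane $\{f\in F_l:\xi f(x)=0\}$ surjects onto $\overline F_l$, since it does not contain $S_1F_{l-1}$. Hence the image in $\overline H$ of a fibre of $J\to T$ is defined by the two equations
$$\bar\varphi_a(\bar v)=\bar w,\qquad \bar\xi\circ\bar\varphi_b=0.$$
Here $\bar v\ne0$, and $\bar\xi\ne0$ unless $q(b)>0$.

The solutions $(\bar\varphi,\bar v,\bar w,\bar\xi)$ with $(\bar w,\bar\xi)\in\overline W$ form an irreducible variety, and those coming from $J$ are dense in it. We must therefore decide whether solutions exist for general $\bar\varphi$. The two equations behave as follows.

- If $p(a)>\nu_a$, the first is solvable for every $\bar w$. Otherwise it asks that $\bar w$ be a nonzero vector in a general subspace of codimension $\nu_a-p(a)$.
- If $q(b)>0$, the second is void. Otherwise it asks that $\bar\xi$ be a nonzero solution of $p(b)=\Delta u(b)$ general linear equations.

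Each requirement by itself is equivalent to the corresponding one of the first two inequalities in (G). Assume these two inequalities. If either requirement is automatic, solutions exist, and the third inequality holds because $\delta\ge\max(\delta_1,\delta_2)$. If neither is automatic, apply lemma 2.4 to the biprojective variety of dimension $\delta-2$ defined by $\overline W$. Its remaining condition is the third inequality.

For the second kind the equations are $\bar\varphi_a(\bar v_1)=\bar w_1$ and $\bar\varphi_b(\bar v_2)=\bar w_2$. If $a<b$, the same argument applies, with both equations of the first sort. If $a=b$, the assertion is the definition of $\tau$. ∎

**Proposition 4.4.** *If $\Gamma_W$ is nonempty and* (R) *holds, then $\dim\Gamma_W=\dim H+e_W(u)$.*

*Proof.* We use an elementary fact about an increasing sequence of vector spaces $V_l$. Suppose we choose a number of general vectors in each, with $t_l$ choices in all at indices $\le l$. Then the chosen vectors are independent if and only if $t_l\le\dim V_l$ for all $l$.

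*First kind.* The description in lemma 4.2 gives
$$\dim T=\dim W+\dim P_a+(\dim Q_a-q^\#(a))+(\operatorname{rk}\mathcal Q-q^\#(b-1)),$$
$$\dim J=\dim T+\dim H-\dim F_a-(\operatorname{rk}\mathcal P-p^\#(b-1)).$$
Using (2) and $\operatorname{rk}\mathcal P-\operatorname{rk}\mathcal Q=r-1$, we obtain
$$\dim J-\dim H=z-\kappa+1-\sigma(a)-\sigma(b-1)+\pi_a.$$
It remains to show that the general fibre of $J\to\Gamma_W$ has dimension $\pi_a+2+\varepsilon$.

Fix a general point of $T$ and a general $\varphi$ over it. Apart from the column $w$, the columns of degree $l$ take general values in $V_l=F_l(x)\cap\ker\xi$. We have
$$\dim V_l=\rho(l)+q^\#(l)-[l\ge b],\qquad t_l=p^\#(l)-[l\ge a].$$
So (R) says exactly that $t_l\le\dim V_l$. Consequently $\ker\varphi(x)$ is spanned by $\tilde v(x)$, and $M=\operatorname{im}\varphi(x)$ is a hyperplane in $\ker\xi$.

Let $j$ be the largest index at which equality holds in (R). It exists, because equality holds for $l\ll0$ and fails for $l\gg0$. Then $M\supset V_j$, and $V_l\ne V_j$ for $l>j$.

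A general hyperplane of $\ker\xi$ containing $V_j$ meets each $V_l$ with $l>j$ in dimension $\dim V_l-1\ge t_l$. It is therefore spanned by some allowed choice of columns. Hence $M$ is general among the hyperplanes of $\ker\xi$ containing $V_j$.

Now fix $(\varphi,x)$ and vary the other data. The section $\tilde v$ may be replaced by any section of $P_a$ whose value is a nonzero multiple of $\tilde v(x)$. This gives $\pi_a+1$ parameters, and by lemma 3.2 it does not affect the conditions on the covector.

Let $C$ be the closed cone of covectors $\zeta$ which kill $F_{b-1}(x)$ and satisfy $(x,w',\zeta')\in W$. The allowed covectors form an open subcone of $C\cap M^\perp$ containing $\xi$. Since $\dim M^\perp=2$, they give two parameters if $M^\perp\subset C$ and one otherwise. As $M$ is general, the first case occurs exactly when
$$V_j^\perp=F_j(x)^\perp+k\xi\ \subset\ C.\tag{3}$$

If $j<b-1$, then (3) fails, because $V_j\ne V_{b-1}=F_{b-1}(x)$.

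If $j\ge b-1$, then (3) says that $W$ contains the irreducible set $\{(x,w')\}\times(N_j(x)^\perp+k\xi')$. This set passes through a point of $W$ lying on no other component. So it lies in $W$ if and only if it lies in $Z^1_{a,b}$, that is, if and only if $\operatorname{im}d_xw'\subset N_j(x)$.

Thus (3) holds exactly when $j\ge c$, which means $\varepsilon=1$. The fibre has the asserted dimension.

*Second kind.* By lemma 3.2,
$$\dim W=z+(\dim N_a-\rho(a))+(\dim N_b-\rho(b)).$$
The same count as before gives
$$\dim J-\dim H=z-\sigma(a)-\sigma(b)+\pi_a+\pi_b.$$

At a general point of $J$, condition (R) makes the values of the unprescribed columns independent. So $\ker\varphi(x)$ is the plane spanned by $\tilde v_1(x)$ and $\tilde v_2(x)$. With $(\varphi,x)$ fixed, the value of $\tilde v_2$ varies in an open subset of this plane. The value of $\tilde v_1$ varies in an open subset of a line if $a<b$, and of the plane if $a=b$.

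By the last assertion of lemma 3.2, membership in $W$ is no further restriction. The general fibre of $J\to\Gamma_W$ therefore has dimension $\pi_a+\pi_b+3+[a=b]$. ∎

## 5. Smooth Subschemes in an Even Linkage Class

**Definition 5.1.** For a profile $u$, let
$$B(u)=(\mathbb P^n-U)\ \cup\ \{x\in U:\ u(l)\ge\dim N_l(x)+2\text{ for some }l\}.$$
This is a union of some of finitely many closed sets depending only on $\mathcal N$.

**Theorem 5.2.** *For every even linkage class $\mathcal L$ and every profile $u$,*
$$\operatorname{sing}(u)=\max\ \{\dim B(u),\ e_W(u):\ W\text{ active for }u\}.$$
*The profile occurs in $\mathcal L$ if and only if this number is at most $n-2$. In that case it is the dimension of the singular locus of the general member with profile $u$, and no member with profile $u$ has a singular locus of smaller dimension.*

*Proof.* By proposition 1.5, only the formula needs proof.

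Since $\varphi(x)$ maps $P_l(x)$ into $F_l(x)$, its kernel has dimension at least two at each point of $B(u)\cap U$. Hence $B(u)\subset\Sigma(\varphi)$ for every $\varphi$.

Suppose $W$ satisfies (R). By lemma 4.2 and propositions 2.3, 4.3 and 4.4, the set $\Gamma_W$ dominates $H$ if and only if $W$ is active. When it does, its fibre over a general $\varphi$ is a subset of $\Sigma(\varphi)$ of dimension $e_W(u)$. This shows that $\operatorname{sing}(u)$ is at least the stated maximum.

For a fixed $u$, only finitely many $\Gamma_W$ are nonempty, because vectors and covectors have only finitely many possible orders. So it is enough to prove the following claim. If $\varphi$ is general and $x\in\Sigma(\varphi)-B(u)$, then $(\varphi,x)\in\Gamma_W$ for some $W$ satisfying (R).

Assume first that $\dim\ker\varphi(x)=1$. Lemmas 1.7 and 2.2 give a critical pair $(v,\xi)$ of orders $a<b$. Lift $v$ to $\tilde v\in P_a$ and put $w=\varphi\tilde v$. Then $(x,w',\xi')$ lies in $Z^1_{a,b}$, hence in some component $W$, and $(\varphi,x)\in\Gamma_W$. In a basis containing $\tilde v$, the other columns have independent values lying in $\ker\xi$. Therefore
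$$u(l)\le\dim N_l(x)+[a\le l<b]\quad\text{for all }l.$$
Since $\dim N_l(x)\le\rho(l)$, condition (R) follows.

Assume now that $\dim\ker\varphi(x)\ge2$. Choose a nonzero $v_1$ in the kernel of least order $a$. Then choose $v_2$ in the kernel, independent of $v_1$, of least order $b$. They lift to sections $\tilde v_1\in P_a$ and $\tilde v_2\in P_b$ with independent classes. Hence $(\varphi,x)\in\Gamma_W$ for a component $W$ of $Z^2_{a,b}$.

For $l<a$, the map $\varphi(x)$ is injective on $P_l(x)$, so $u(l)\le\dim N_l(x)$. For $l\ge a$ we have $u(l)\le\dim N_l(x)+1$, because $x\notin B(u)$. Again (R) follows. ∎

**Corollary 5.3.** *Let $u$ be a profile.*

1. *$\mathcal L$ has a smooth member with profile $u$ if and only if $B(u)$ is empty and no component is active. Such a member is connected if and only if $H^1(\mathcal N(-h))=0$, with $h$ as in remark 1.3.*
2. *$\mathcal L$ has a reduced member with profile $u$ if and only if the maximum in theorem 5.2 is at most $n-3$.*
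3. *If $\mathcal N$ is locally free, $\mathcal L$ has a normal member with profile $u$ if and only if that maximum is at most $n-4$.*

*Proof.* Sequence (1) gives $H^1(\mathcal I_X)=H^1(\mathcal N(-h))$, which proves the statement on connectedness. Members of $\mathcal L$ have no embedded points, and they are locally Cohen-Macaulay if $\mathcal N$ is locally free. The rest follows from theorem 5.2 and Serre's criteria. ∎

**Example 5.4.** Let $n\le5$. Suppose that $\mathcal N$ is a globally generated bundle with $H^0(\mathcal N(-1))=0$; the ACM class is included. Every $Z^1_{a,b}$ and $Z^2_{a,b}$ is then a vector bundle over $\mathbb P^n$. So $z=n$, $\kappa=0$ and
$$\sigma(l)=r[l\ge0]-u(l).$$

Let $\lambda$ be the codimension in $N_0$ of the sections which have a zero. Let $\mu$ be the dimension of the cone $\bigcup_x(\mathcal N|_x)^*\subset N_0^*$. Call $a$ a *rise* if $\Delta u(a)>\lambda[a=0]$, and call $b$ a *fall* if $\Delta u(b)<\mu[b=0]$.

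*A profile which occurs in $\mathcal L$ belongs to a smooth member if and only if*
$$\sigma(a)+\sigma(b-1)\ge n\quad\text{for every rise $a$ and every fall $b>a$.}$$

To prove this, first note that $\sigma(l)\ge1$ whenever $p^\#(l)>0$. Otherwise the columns of degree at most $l$ would map into a direct summand of $\mathcal F$ of no larger rank. Being injective in codimension one, this map would be an isomorphism, contrary to the Krull-Schmidt theorem. Also $\sigma(l)\ge0$ when $p^\#(l)=0$. So $B(u)$ is empty, (R) holds, and $\varepsilon=0$ whenever $p(a)>0$.

For the first kind, $\nu_a-\delta_1=\lambda[a=0]$ and $\delta_2=\mu[b=0]$, and one of $\delta_1,\delta_2$ is zero. Thus (G) says that $a$ is a rise and $b$ is a fall. Moreover $e_W(u)=n-1-\sigma(a)-\sigma(b-1)$.

A component of the second kind can be active only if $a<b$, $a$ is a rise, $\Delta u(b)>0$ and $\sigma(a)=\sigma(b)=1$. Let $b'$ be the first index after $a$ at which $\sigma$ exceeds $1$ or $\rho$ jumps. It exists because $\Delta u(b)>0$, and $\sigma(b'-1)=1$. If $\rho$ does not jump at $b'$, then $\Delta u(b')<0$. If it does, then $b'=0$ and $\Delta u(0)\le r<\mu$, since $\mathcal N$ is not trivial. In both cases $b'$ is a fall, and the displayed condition already fails.

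For ACM curves in $\mathbb P^3$, the function $\sigma$ is the third difference of $h^0(\mathcal I_X(l))$. The condition says that it never returns to the value $1$ and then leaves it again. This is the criterion of Gruson and Peskine.

**Example 5.5.** Let $L\subset\mathbb P^3$ be the line $x_0=x_1=0$, and let $f,g\in k[x_2,x_3]$ be coprime forms of degree $m\ge2$. Let $\mathcal L$ be the class of the double line of genus $-m$ with Rao module $S/(x_0,x_1,f,g)$. Then $\mathcal N$ is the kernel of
$$(x_0,x_1,f,g):\mathcal O(-1)^2\oplus\mathcal O(-m)^2\to\mathcal O.$$

Its sections are generated by the Koszul relations. In the standard basis $e_1,\dots,e_4$, these are $w_0=x_0e_2-x_1e_1$ in degree $2$, four relations in degree $m+1$, and one in degree $2m$. The minimal profile is $u_0(l)=[l\ge2]+[l>m]$; see [5]. Write $u=u_0-\eta$, with $\eta\ge0$ of finite support.

*There is a smooth connected curve with profile $u$ if and only if the following four conditions hold.*

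1. *$\min(\eta,2)$ is nondecreasing for $l\le m$, and $\min(\eta,1)$ is nonincreasing for $l>m$.*
2. *$\eta(2)>0$.*
3. *If $\eta(1)=\eta(2)=1$, then $\eta(2m-1)>0$.*
4. *$\sum\eta(l)\ge m$.*

Condition 1 is necessary for integrality by [8, proposition 2.6 and theorem 5.8]. If it holds and $\eta(2)=0$, one column of $\varphi$ is a multiple of $w_0$, so the curve contains $L$. Hence condition 2 is necessary as well.

Assume conditions 1 and 2. Then $h=1-m+\sum\eta(l)\ge0$, and condition 4 expresses connectedness. We show that smoothness is equivalent to condition 3.

For a component whose general point lies over $\mathbb P^3-L$, we have $\sigma(l)=\eta(l)+[l>m]$. For a component over $L$,
$$\sigma(l)=\eta(l)-[2\le l\le m]+[l\ge2m].$$
Both functions are nonnegative, so $B(u)$ is empty and (R) always holds.

An active component has $\Delta u(a)>0$. This leaves three cases:

- (A) $a\le m$ and $\eta(a)\ge2$;
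- (B) $a=2$ and $\eta(1)=\eta(2)=1$;
- (C) $a>m$.

In each case $\sigma(l)\geq1$ off $L$ for all $l\ge a$. Components of the second kind therefore have $e_W(u)<0$, both over $L$ and off it.

Off $L$, a component of the first kind can be active only if $\sigma(a)=\sigma(b-1)=1$. This excludes (A). In case (B) we have $w=0$, so $\delta_1=0$ and (G) requires $\Delta u(2)\ge2$, which is false. In case (C) we have $\xi=0$, so (G) requires $\Delta u(b)<0$. This is false because $\eta$ vanishes from $a$ on.

Over $L$, an active component needs $z=1$, $\kappa=0$ and $\sigma(a)=\sigma(b-1)=0$. This again excludes (A), and it forces $b\le2m$. For $m<l<2m$ and $x\in L$, we have $N_l(x)=\langle e_1,e_2\rangle$. The section
$$g(x)(x_0e_3-fe_1)-f(x)(x_0e_4-ge_1)\in N_{m+1}$$
vanishes at $x$, and its derivative does not lie in this plane. Multiplying it by a form nonzero at $x$, we see that $\kappa>0$ in case (C).

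In case (B), $d_xw_0$ has image $\langle e_1,e_2\rangle$, so $\kappa=0$ forces $b-1>m$. Then $\eta(b-1)=0$, and hence $\eta(2m-1)=0$. Thus condition 3 implies smoothness.

Conversely, suppose condition 3 fails. The part of $Z^1_{2,2m}$ over $L$ is a component with
$$z=1,\qquad \kappa=0,\qquad c=2m-1,\qquad \delta_1=\delta_2=\nu_2=1,\qquad \delta=2.$$
Since $\Delta u(2)=1$ and $\Delta u(2m)=0$, it satisfies (G). It has $\varepsilon=0$ and $e_W(u)=0$. So it is active, and every curve with this profile is singular.

**Remark 5.6.** Condition (G) cannot be omitted. In example 5.5, let $\eta$ equal $1$ on $[1,2m-1]$ and $0$ elsewhere. The component of $Z^1_{2,m+1}$ which dominates $\mathbb P^3$ satisfies (R) and has $\Gamma_W\neq\emptyset$ and $e_W(u)=0$. The dimension count alone thus predicts a singular point, although the general curve is smooth.
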